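\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Bott}{\nabla^{\mathrm{B}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Transversely projectively flat foliations with compact leaves]
{Transversely projectively flat foliations with compact leaves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Druel's structure theorem for transversely projectively flat
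foliations with compact leaves on compact K\"ahler manifolds. The proof involves no
singular space.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Yau's solution of the Calabi conjecture (\cite{Yau}) implies that, up to finite \'etale
covers, complex tori are the only compact K\"ahler manifolds whose tangent bundle is flat.
Druel recently obtained the following foliated version of this statement. The terminology
is recalled in Section \ref{section:notation}.

\begin{thm}[{\cite[Theorem 1.1]{Druel}}]\label{thm:main}
Let $\cF$ be a transversely projectively flat regular foliation of codimension $q\ge 2$ on
a compact K\"ahler manifold $X$. If every leaf of $\cF$ is compact, then there is a finite
\'etale cover $\gamma\colon Y\to X$ such that the leaves of $\gamma^{-1}\cF$ are the fibers
of a holomorphic submersion $f\colon Y\to T$ onto a complex torus.
\end{thm}

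The purpose of this article is to give a simpler proof of Theorem \ref{thm:main}. Druel
first shows that the normal bundle has vanishing first Chern class. He then regards the
space of leaves as a klt pair, applies an abundance theorem from \cite{CGP}, and passes to
an index one cover. He concludes with a new uniformization theorem for klt spaces (Theorem
\ref{thm:klt} below). His proof of the latter uses maximally quasi-\'etale covers, torus
covers and results on fundamental groups from \cite{CGGN}, a local structure theorem from
\cite{GKP}, and the Beauville--Bogomolov decomposition.

All of this singular theory can be avoided, because the normal bundle is actually flat, in
a way that is compatible with the foliation.

\begin{thm}\label{thm:flat}
On a compact K\"ahler manifold, every transversely projectively flat regular foliation of
codimension $q\ge 2$ is transversely flat.
\end{thm}

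Theorem \ref{thm:flat} places the linear holonomy groups of all the leaves inside a single
finitely generated linear group. By Selberg's lemma, this group becomes torsion-free on a
finite \'etale cover. If the leaves are compact, then their holonomy groups are finite, and
so they are trivial on that cover. The space of leaves is now a compact K\"ahler
\emph{manifold} with flat tangent bundle, and the classical statement applies to it.

Besides that statement, the proof of Theorem \ref{thm:main} quotes only Selberg's lemma and
the classical stability theorems for foliations with compact leaves, on which \cite{Druel}
relies as well. No result of \cite{Druel} is used.

\medskip

The uniformization theorem mentioned above is thus no longer needed for Theorem
\ref{thm:main}. As a by-product, we reduce it in a few lines to the flat case, which is
\cite[Theorem D]{CGGN}.

\begin{thm}[{\cite[Theorem 1.2]{Druel}}]\label{thm:klt}
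A compact K\"ahler klt variety $X$ of dimension $n\ge 2$ such that $T_{X_\reg}$ is
projectively flat has a quasi-\'etale cover which is a complex torus.
\end{thm}

\begin{rem}
The existence of a connection on the normal bundle extending the Bott connection is due to
Druel (\cite[Theorems 1.4 and 4.8]{Druel}). Lemma \ref{lemma:lift} is a frame-free version
of his construction, based on the normalization of torsion familiar from Cartan's theory of
$G$-structures. Lemma \ref{lemma:line} is well known. So is the use of Selberg's lemma to
remove the isotropy of a geometric orbifold; the lemma also appears, for a different
purpose, in \cite[Section 6]{Druel}. Our contribution is to observe that the connection is
flat, and that this makes the space of leaves smooth after an \'etale cover of $X$. In
particular, we do not need the uniformization of orbifolds or klt pairs (\cite{CGG})
either. The classification of one-dimensional foliations in \cite[Theorem 1.3]{Druel} is a
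separate result, which we do not revisit.
\end{rem}

\section{Notation, conventions and classical facts}\label{section:notation}

\subsection{Conventions}
Manifolds are connected. Vector bundles, connections and foliations are holomorphic unless
otherwise stated. A vector bundle is \emph{flat} if it carries a connection $\nabla$ whose
curvature $K(\nabla)$ is zero. Equivalently, it has local frames with locally constant
transition matrices.

\subsection{Foliations and connections}
A \emph{regular foliation} $\cF$ on a complex manifold $X$ is given by an involutive
subbundle $T_\cF\subseteq T_X$. We write $\theta\colon T_X\to\sN:=T_X/T_\cF$ for the
projection onto the normal bundle, and $p$ and $q$ for the ranks of $T_\cF$ and $\sN$.
Sections of $\sN^\vee$ are identified with $1$-forms vanishing on $T_\cF$. The \emph{Bott
connection} differentiates sections of $\sN$ along the leaves:
\[
\Bott_v\,\theta(t)=\theta([v,t])
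\qquad\text{for local sections $v$ of $T_\cF$ and $t$ of $T_X$.}
\]
We call a connection $\nabla$ on $\sN$ \emph{adapted} if $\nabla_v=\Bott_v$ for every local
section $v$ of $T_\cF$.

A \emph{projective connection} $\square$ on a vector bundle is given by connections on the
members of an open covering, any two of which differ on the overlap by $\alpha\otimes\id$
for some $1$-form $\alpha$. A \emph{lift} of $\square$ over an open set is a connection
that differs locally from the given ones in the same way. We say that $\square$ is
\emph{flat} if its lifts have curvature of the form $\kappa\otimes\id$, with $\kappa$ a
$2$-form. This condition does not depend on the lift, since
$K(\nabla+\alpha\otimes\id)=K(\nabla)+\dd\alpha\otimes\id$. A vector bundle with a flat
projective connection is \emph{projectively flat}.

A projective connection on $\sN$ is \emph{adapted} if each of its local lifts $\nabla$
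satisfies $\nabla_v=\Bott_v+\beta(v)\,\id$ for all $v$ in $T_\cF$, where $\beta$ is a local
section of $T_\cF^\vee$ depending on $\nabla$. In this language,
\cite[Definition 4.1]{Druel} reads as follows.

\begin{defn}
The foliation $\cF$ is \emph{transversely flat} if $\sN$ has a flat adapted connection. It
is \emph{transversely projectively flat} if $\sN$ has a flat adapted projective connection.
\end{defn}

\subsection{Holonomy}\label{subsection:holonomy}
Let $L$ be a leaf and let $x\in L$. Following the nearby leaves along a loop in $L$ based
at $x$ defines a germ of biholomorphism $h$ of a transversal $(\mathbb{C}^q,0)$ at $x$.
These germs form the \emph{holonomy group} of $L$. The derivative
$h'(0)\in\mathrm{GL}(\sN_x)$ is the parallel transport of $\Bott$ along the loop. Indeed,
if $z_1,\dots,z_q$ are the transverse coordinates of a foliation chart, then the sections
$\theta(\partial/\partial z_k)$ form a $\Bott$-parallel frame of $\sN$.

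\begin{fact}[{\cite{EMS}, \cite{Holmann}; see \cite{Pereira} for a short proof}]
\label{fact:finite}
If all the leaves of a regular foliation on a compact K\"ahler manifold are compact, then
all their holonomy groups are finite.
\end{fact}

\begin{fact}[Reeb]\label{fact:reeb}
If all the leaves of a regular foliation on a complex manifold $X$ are compact with trivial
holonomy, then they are the fibers of a proper holomorphic submersion $g\colon X\to B$ onto
a complex manifold, and $g$ is a $C^\infty$ fiber bundle.
\end{fact}

This is the simplest case of the local stability theorem (\cite[Theorem 2.9]{MM}). That
theorem provides each leaf $L$ with arbitrarily small saturated neighborhoods that are
diffeomorphic, as foliated manifolds, to the product of $L$ with a ball. Hence the space of
leaves $B$ is Hausdorff, and small holomorphic transversals give it an atlas.

\subsection{Finite covers}
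We need two more classical results.

\begin{fact}[{Selberg's lemma, \cite{Selberg}; see \cite{Alperin} for an elementary proof}]
\label{fact:selberg}
Every finitely generated subgroup of $\mathrm{GL}(q,\mathbb{C})$ has a torsion-free
subgroup of finite index.
\end{fact}

\begin{fact}[{\cite{Yau}; see \cite[Chapter IV, Corollary 4.15]{Kobayashi}}]\label{fact:yau}
A compact K\"ahler manifold whose real Chern classes $c_1$ and $c_2$ vanish has a finite
\'etale cover which is a complex torus. This applies in particular if the tangent bundle is
flat.
\end{fact}

\section{Transversely projectively flat foliations: a flatness theorem}

Theorem \ref{thm:flat} follows from two lemmas. The first one holds on any complex
manifold.

\begin{lemma}\label{lemma:lift}
Let $\cF$ be a regular foliation of codimension $q\ge 2$ on a complex manifold $X$. Then
every adapted projective connection $\square$ on $\sN$ has an adapted lift defined on all
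of $X$.
\end{lemma}

\begin{proof}
Adapted lifts exist locally: take any local lift, extend the corresponding section $\beta$
of $T_\cF^\vee$ to a local $1$-form $\tilde\beta$, and subtract $\tilde\beta\otimes\id$. If
$\nabla$ is an adapted lift over an open set, then the adapted lifts over that set are
exactly the connections $\nabla+\alpha\otimes\id$ with $\alpha$ a section of $\sN^\vee$. We
single out one of them by means of the \emph{torsion}
\[
\tau_\nabla(s,t):=\nabla_s\,\theta(t)-\nabla_t\,\theta(s)-\theta([s,t]),
\]
which is alternating and $\sO_X$-bilinear in the vector fields $s$ and $t$. For $v$ in
$T_\cF$, we have
\begin{equation}\label{eq:torsion}
\tau_\nabla(v,t)=\nabla_v\,\theta(t)-\Bott_v\,\theta(t).
\end{equation}
This is zero because $\nabla$ is adapted, so $\tau_\nabla$ descends to a map
$\wedge^2\sN\to\sN$. Define a section $\lambda_\nabla$ of $\sN^\vee$ by
\[
\lambda_\nabla(e):=\operatorname{tr}\big(e'\mapsto\tau_\nabla(e,e')\big).
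\]
Replacing $\nabla$ by $\nabla+\alpha\otimes\id$ adds $\alpha(e)e'-\alpha(e')e$ to
$\tau_\nabla(e,e')$, and therefore adds $(q-1)\alpha$ to $\lambda_\nabla$. Thus the adapted
lift
\[
\nabla-\frac{1}{q-1}\,\lambda_\nabla\otimes\id
\]
does not depend on the choice of $\nabla$, and these local connections glue.
\end{proof}

A vector bundle with a connection has zero Atiyah class (\cite{Atiyah}). So Lemma
\ref{lemma:lift} also gives $c_i(\sN)=0$ in $H^i(X,\Omega_X^i)$ for all $i\ge 1$, and
recovers \cite[Theorem 1.4]{Druel}.

\begin{lemma}\label{lemma:line}
Every connection $\nabla$ on a line bundle $\sL$ over a compact K\"ahler manifold
$(X,\omega)$ is flat.
\end{lemma}

\begin{proof}
The curvature $\kappa$ of $\nabla$ is a closed holomorphic $2$-form, so we may assume that
$n:=\dim X\ge 2$. Let $\Theta$ be the Chern curvature of a Hermitian metric on $\sL$, a
form of type $(1,1)$. Since $\kappa$ is also the curvature of the $C^\infty$ connection
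$\nabla+\bar\partial$ on $\sL$, the form $\kappa-\Theta$ is exact. By Stokes' theorem,
\[
\int_X\kappa\wedge\bar\kappa\wedge\omega^{n-2}
=\int_X\Theta\wedge\bar\kappa\wedge\omega^{n-2}=0,
\]
the second integrand being of type $(n-1,n+1)$. As $\kappa$ has type $(2,0)$, the first
integrand is a positive constant multiple of $|\kappa|^2\omega^n$. Hence $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $\square$ be a flat adapted projective connection on $\sN$, and let $\nabla$ be the
global adapted lift given by Lemma \ref{lemma:lift}. Then $K(\nabla)=\kappa\otimes\id$ for
some $2$-form $\kappa$. The connection induced on $\det\sN$ has curvature $q\kappa$, so
$\kappa=0$ by Lemma \ref{lemma:line}.
\end{proof}

\section{Transversely flat foliations with compact leaves}

In view of Theorem \ref{thm:flat}, the following statement implies Theorem \ref{thm:main}.

\begin{thm}\label{thm:compact}
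Let $\cF$ be a transversely flat regular foliation with compact leaves on a compact
K\"ahler manifold $X$. Then there is a finite \'etale cover $\gamma\colon Y\to X$ such that
the leaves of $\gamma^{-1}\cF$ are the fibers of a holomorphic submersion
$f\colon Y\to T$ onto a complex torus.
\end{thm}

\begin{proof}
Let $\nabla$ be a flat adapted connection on $\sN$. Its monodromy group
$\Gamma\subseteq\mathrm{GL}(q,\mathbb{C})$ is a quotient of $\pi_1(X)$, and so it is
finitely generated. Our assumptions are preserved by finite \'etale covers. By Fact
\ref{fact:selberg}, we may therefore assume that $\Gamma$ is torsion-free.

\medskip

\emph{Step 1. The space of leaves is a manifold.}
Let $h$ be the holonomy germ of a loop in a leaf. By Fact \ref{fact:finite}, we have
$h^m=\id$ for some $m\ge 1$. Since $\nabla$ is adapted, $h'(0)$ is the monodromy of
$\nabla$ along this loop (see \ref{subsection:holonomy}). It is thus conjugate to an
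element of finite order of $\Gamma$, and hence $h'(0)=\id$. If $h\neq\id$, write
$h(z)=z+P(z)+\cdots$, where $P$ is the first nonzero homogeneous term of degree at least
$2$. Then $h^m(z)=z+mP(z)+\cdots$, which contradicts $h^m=\id$. So every leaf has trivial
holonomy. By Fact \ref{fact:reeb}, the leaves are the fibers of a holomorphic submersion
$g\colon X\to B$ onto a compact complex manifold. The differential of $g$ identifies $\sN$
with $g^*T_B$.

\medskip

\emph{Step 2. The bundle $T_B$ is flat.}
Cover $B$ by coordinate balls $V$ over which $g$ is differentiably trivial. Every loop in
$g^{-1}(V)$ is homotopic to a loop in a fiber, along which $\nabla$ has trivial monodromy
by Step 1. So $g^*T_B$ has a $\nabla$-parallel frame over $g^{-1}(V)$. Holomorphic
functions are constant on the fibers of $g$, which are compact and connected. Hence this
frame is the pull-back of a frame of $T_V$. The frames of $T_B$ obtained in this way have
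locally constant transition matrices, because their pull-backs are parallel.

\medskip

\emph{Step 3. The manifold $B$ is K\"ahler.}
Let $\omega$ be a K\"ahler form on $X$. Integration along the fibers gives a smooth closed
real $(1,1)$-form $\omega_B:=g_*(\omega^{p+1})$ on $B$. Let $\xi$ be a nonzero real tangent
vector at $b\in B$, and let $\tilde\xi$ be its lift along $L:=g^{-1}(b)$ which is
orthogonal to $L$. Write $J$ for the complex structures. Then $J\tilde\xi$ lifts $J\xi$,
and both $\omega(\tilde\xi,\cdot)$ and $\omega(J\tilde\xi,\cdot)$ vanish on vectors tangent
to $L$. Therefore
\[
\omega_B(\xi,J\xi)=(p+1)\int_L\omega(\tilde\xi,J\tilde\xi)\,\omega^p>0.
\]

\medskip

By Fact \ref{fact:yau}, there is now a finite \'etale cover $T\to B$ with $T$ a complex
torus. Set $Y:=X\times_BT$. The projection $\gamma\colon Y\to X$ is finite \'etale, and the
projection $f\colon Y\to T$ is a submersion with connected fibers, which are the leaves of
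$\gamma^{-1}\cF$. This proves Theorem \ref{thm:compact}, and with it Theorem
\ref{thm:main}.
\end{proof}

\begin{rem}
The version of Theorem \ref{thm:main} stated in \cite[Theorem 5.4]{Druel} also allows
$q=1$, provided that $c_1(\sN)=0$. Theorem \ref{thm:compact} covers this case too. Indeed,
the line bundle $\sN$ then has a unitary flat connection $\nabla$. By Hodge theory,
holomorphic forms with values in $\sN$ are $\dd^\nabla$-closed, a fact also used in
\cite[Section 7]{Druel}. In particular $\tau_\nabla=\dd^\nabla\theta=0$. Formula
\eqref{eq:torsion}, which is valid for any connection on $\sN$, shows that $\nabla$ is
adapted.
\end{rem}

\section{Projectively flat klt varieties}

Nothing in this section is needed for Theorem \ref{thm:main}. We use the following two
results on singular spaces.

\begin{fact}[{\cite[Corollary 1.8]{KS}}]\label{fact:extension}
Let $U$ be a complex space with rational singularities, for instance a klt space. Then
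every holomorphic form on $U_\reg$ extends to a holomorphic form on any resolution of $U$.
\end{fact}

\begin{fact}[{\cite[Theorem D]{CGGN}}]\label{fact:cggn}
A compact K\"ahler klt variety $X$ such that $T_{X_\reg}$ is flat is the quotient of a
complex torus by a finite group acting freely in codimension one.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:klt}]
By Fact \ref{fact:cggn}, it is enough to show that $T_{X_\reg}$ is flat. Apply Lemma
\ref{lemma:lift} to the foliation by points on $X_\reg$, for which every projective
connection is adapted. We obtain a connection on $T_{X_\reg}$ with curvature
$\kappa\otimes\id$. Choose $m\ge 1$ such that $\sL:=\sO_X(mK_X)$ is a line bundle. The
induced connection $D$ on $\sL|_{X_\reg}$ has curvature $-mn\kappa$.

Let $\mu\colon\widetilde X\to X$ be a projective resolution which is an isomorphism over
$X_\reg$. Then $\widetilde X$ is a compact K\"ahler manifold. If $s$ generates $\sL$ over
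an open set $U$, then $Ds=a\otimes s$ for a holomorphic $1$-form $a$ on $U_\reg$. By Fact
\ref{fact:extension}, the form $a$ extends to $\mu^{-1}(U)$. So $D$ extends to a connection
on $\mu^*\sL$, and Lemma \ref{lemma:line} gives $\kappa=0$.
\end{proof}

\end{document}
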